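# Differential game logic is complete without an expressive oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer proved that his calculus for differential game logic (dGL) is complete relative to any differentially expressive logic. Such an oracle must be able to express every dGL formula. We remove this hypothesis. The unchanged calculus is complete relative to the first-order logic of differential equations with predicate symbols, which is strictly less expressive than dGL. With an Euler axiom, it is complete relative to the ∃\*∀\* sentences of real arithmetic with one uninterpreted unary predicate. This is optimal in both quantifier alternation and vocabulary.

## 1. Introduction

Formulas of dGL [1] are interpreted over ℝ and may contain uninterpreted predicate symbols. A formula is *valid* if it holds in every state under every interpretation of these symbols. We call it *pure* if it has no predicate symbols, and *discrete* if it has no differential equations.

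FO is the fragment without modalities. FOD is the fragment whose only games are differential equations. Both include predicate symbols unless called pure. The prenex classes of FO are written $\Sigma_m$ and $\Pi_m$, so $\Sigma_2=\exists^*\forall^*$. We write $O\vdash\varphi$ if $\varphi$ is derivable in the calculus of [1] with the members of $O$ as extra axioms.

### Previous results

- Platzer [1] proved completeness relative to any *differentially expressive* logic $L$. This means that every dGL formula has an equivalent in $L$, provably so for differential equation modalities. His examples are μ-calculi. He showed that FOD and differential dynamic logic dL are not expressive, and obtained completeness relative to them for fragments such as the loop-free and the dual-free games. He left completeness relative to smaller logics as future work.
- Abou El Wafa and Platzer [2] proved dGL complete relative to its discrete fragment. This oracle is still as expressive as dGL.
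- In [3] they note that "no relative completeness result with respect to a small natural logic for dGL was known". They prove completeness relative to dL when play is restricted to *rational* choices, a restriction that collapses the expressive power to that of dL.

The expressiveness hypothesis also appears in the uniform substitution calculus [4] and in the recent three-player logic [5]. Completeness without any oracle is known for special fragments, such as robust single-player reachability [6].

### New results

Our results concern all of dGL, with unrestricted play. For a differential equation $e$ whose variables are listed in $v$, let $\mathrm{Mon}_e$ be the valid FOD formula
$$\forall v\,(p(v)\to q(v))\to(\langle e\rangle p(v)\to\langle e\rangle q(v)).$$
Let $\mathrm{Mon}$ be the set of these formulas.

**Theorem A.** *The calculus of [1] is complete relative to FOD. More precisely, from any formula $\varphi$ one can compute in polynomial time an FOD sentence $\varphi^\circ$ such that $\varphi^\circ$ is valid iff $\varphi$ is valid, and*
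$$\mathrm{Mon}\cup\{\varphi^\circ\}\vdash\varphi .$$
*If $\varphi$ is discrete, then $\varphi^\circ\in\mathrm{FO}$ and $\{\varphi^\circ\}\vdash\varphi$.*

All modalities in $\mathrm{Mon}$ and $\varphi^\circ$ apply a differential equation to an atom. A differentially expressive logic provably eliminates them, so Theorem A implies the completeness theorem of [1]. The improvement is strict because FOD is not expressive. Predicate symbols do not change that fact: in a purported equivalent of a pure formula they could all be replaced by $\bot$.

Let $U$ be the set of valid $\Sigma_2$ sentences of FO with one fixed unary predicate symbol. Let $\mathrm{Eul}$ be the Euler axiom scheme of Section 6.

**Theorem B.** *Every valid dGL formula is derivable from $\mathrm{Eul}\cup U$. Every valid discrete formula is derivable from $U$.*

**Theorem C.** *Let $O$ consist of all valid pure formulas of FOD and dL, together with all valid $\Pi_2$ sentences of FO. No sound calculus with a recursively enumerable set of finitary rule instances derives all valid pure dGL formulas from $O$.*

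**Corollary D.** *Let $\mathcal C$ be one of the classes $\Sigma_m,\Pi_m$, and let $\sigma$ be a set of predicate symbols. The calculus with $\mathrm{Eul}$ is complete relative to the valid $\mathcal C$-sentences over $\sigma$ if and only if $\mathcal C\supseteq\Sigma_2$ and $\sigma$ has a symbol of positive arity.*

The oracle in [1] already supplies all valid FO formulas with predicate symbols, so we only shrink it. It necessarily remains highly undecidable. We make no claim about Parikh's completeness problem for propositional game logic.

### Method

A least fixed point is the unique closed set whose members have well-founded justifications. Over ℝ, a descending sequence is coded by one real, so well-foundedness is first-order once ℕ is available. Winning regions are therefore *implicitly* definable in FOD, although not explicitly definable. The main task is to show that the calculus can define the justifications and prove them correct. We do this with a game in which two copies of a loop body race against each other (Lemma 5).

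The race is a form of Moschovakis's stage comparison theorem [9, 2A.2], proved here from the rules of the calculus without ordinals. Sato [10] used the first-order definability of well-foundedness to obtain least fixed points in class theory. Semantic reductions of fixpoint logic to constraints with well-founded predicate variables appear in [11]. Substituting winning regions into an oracle formula extends Platzer's treatment of diamond loops [1]. The general models follow Henkin [12].

## 2. The calculus

Terms $\theta,\eta$ are polynomials with rational coefficients, and $e$ ranges over systems of polynomial differential equations. Games and formulas are given by
$$\alpha::= v:=\theta\mid e\mid ?\varphi\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d,$$
$$\varphi::=p(\theta_1,\dots,\theta_k)\mid\theta\ge\eta\mid\neg\varphi\mid\varphi\wedge\psi\mid\exists v\,\varphi\mid\langle\alpha\rangle\varphi\mid[\alpha]\varphi .$$
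As in the completeness proof of [1], evolution domain constraints are abbreviations for games without them.

A game denotes a monotone operator $X\mapsto\alpha(X)$ on sets of states, and $\langle\alpha\rangle$ applies this operator. Assignments and differential equations take preimages under their reachability relations. A test intersects with the set defined by its formula. Choice is union, and sequencing is composition. Finally, $\alpha^d(X)=\alpha(X^c)^c$, and $\alpha^*(X)$ is the least $Z$ with $X\cup\alpha(Z)\subseteq Z$.

The calculus contains first-order logic with equality, real arithmetic, and uniform substitution (US) of formulas for predicate symbols. Its modal axioms are

- $[\alpha]\varphi\leftrightarrow\neg\langle\alpha\rangle\neg\varphi$ and $\langle\alpha^d\rangle\varphi\leftrightarrow\neg\langle\alpha\rangle\neg\varphi$;
- $\langle v:=\theta\rangle\varphi(v)\leftrightarrow\varphi(\theta)$ and $\langle?\psi\rangle\varphi\leftrightarrow\psi\wedge\varphi$;
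- $\langle\alpha\cup\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi$ and $\langle\alpha;\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi$;
- $\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi\to\langle\alpha^*\rangle\varphi$;
- an axiom for solvable differential equations, which we do not use.

Its modal rules are
$$\text{(M)}\ \frac{\varphi\to\psi}{\langle\alpha\rangle\varphi\to\langle\alpha\rangle\psi}\qquad\qquad \text{(FP)}\ \frac{\varphi\vee\langle\alpha\rangle\psi\to\psi}{\langle\alpha^*\rangle\varphi\to\psi}.$$
All axioms are valid and all rules preserve validity [1].

We use two conventions of [1]. First, a formula substituted by US may have extra variables, provided they are not captured. Second, let $\varphi^y_x$ be the result of renaming $x$ to $y$ throughout $\varphi$. As in the assignment case of the completeness proof in [1], the assignment axiom includes
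$$\langle x:=y\rangle\varphi\leftrightarrow\varphi^y_x\qquad(y\text{ not occurring in }\varphi).\tag{R}$$
Simultaneous substitution for several predicate symbols is obtained by first renaming them to unused ones. Letters often stand for tuples.

**Lemma 1.** *Let $x$ be a tuple of distinct variables, and let $y,z$ be fresh. Then:*

*(a) $\vdash x=y\to(\varphi\leftrightarrow\varphi^y_x)$.*

*(b) $\vdash\langle v:=\theta\rangle\varphi\leftrightarrow\exists z\,(z=\theta\wedge\varphi^z_v)$.*

*Proof.* (a) It suffices to rename one variable at a time. Substitute $\langle z:=\cdot\rangle\varphi^z_x$ for $q(\cdot)$ in $x=y\to(q(x)\leftrightarrow q(y))$, and apply (R) to both sides.

(b) Substitute $\langle v:=\cdot\rangle\varphi$ for $q(\cdot)$ in $q(\theta)\leftrightarrow\exists z\,(z=\theta\wedge q(z))$, and apply (R). ∎

By (a), renaming to fresh variables preserves derivability, and $\vdash\forall x\,\varphi\leftrightarrow\forall y\,\varphi^y_x$. Moreover,
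$$\vdash\varphi\leftrightarrow\hat\varphi(x),\qquad\text{where }\hat\varphi(\cdot):=\exists y\,(y=\cdot\ \wedge\ \varphi^y_x).\tag{1}$$
No variable of $x$ occurs in $\hat\varphi(\cdot)$. We use this form to avoid capture in US.

## 3. General models

Sections 3–5 have two readings, with the same proofs. In the *full reading*, $O$ contains $\mathrm{Mon}$. In the *discrete reading*, $O$ need not contain $\mathrm{Mon}$, and all formulas and games are discrete.

**Lemma 2.** *If $x$ contains all variables of $\alpha$, then $O$ derives*
$$\forall x(\psi\to\chi)\to(\langle\alpha\rangle\psi\to\langle\alpha\rangle\chi),\tag{2}$$
$$\forall x(\psi\vee\langle\alpha\rangle\chi\to\chi)\to(\langle\alpha^*\rangle\psi\to\chi).\tag{3}$$

*Proof.* We first prove a frame rule by induction on $\alpha$:

> If $C$ shares no variable with $\alpha$ and $O\vdash C\to(\psi\to\chi)$, then $O\vdash C\to(\langle\alpha\rangle\psi\to\langle\alpha\rangle\chi)$.

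Tests, choices and sequences follow directly from their axioms and the induction hypothesis. The other cases are as follows.

- For $\beta^d$, apply the hypothesis to $C\to(\neg\chi\to\neg\psi)$.
- For $v:=\theta$, rename $v$ to a fresh $z$ in the premise and use Lemma 1(b).
- For $e$ with variables $v$, generalize to obtain $C\to\forall v(\psi\to\chi)$. Substitute $\hat\psi,\hat\chi$, formed with respect to $v$, into $\mathrm{Mon}_e$. Then use (1) and M.
- For $\beta^*$, let $J$ be $C\to\langle\beta^*\rangle\chi$. The hypothesis gives $C\to(\langle\beta\rangle J\to\langle\beta\rangle\langle\beta^*\rangle\chi)$. With the premise and the loop axiom, this gives $\psi\vee\langle\beta\rangle J\to J$. Now FP gives $\langle\beta^*\rangle\psi\to J$.

For each of (2) and (3), let $C$ be its antecedent with $x$ renamed to fresh variables. Then $C$ is provably equivalent to the antecedent and shares no variable with $\alpha$. The frame rule gives (2) at once.

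For (3), let $J$ be $C\to\chi$. The frame rule gives $C\to(\langle\alpha\rangle J\to\langle\alpha\rangle\chi)$. Hence $\psi\vee\langle\alpha\rangle J\to J$ is derivable, and FP applies. ∎

A *general model* of $O$ consists of a real closed field $M$, an interpretation of the predicate symbols over $M$, and a relation $s\models\psi$ between $M$-valued states and formulas, such that:

- whether $s\models\psi$ depends only on the values of the variables occurring in $\psi$;
- atoms, $\neg$, $\wedge$ and $\exists$ have their usual meaning;
- every formula derivable from $O$ holds in every state.

**Lemma 3.** *If $O\nvdash\varphi$, then $\varphi$ fails in some state of some general model of $O$.*

*Proof.* For each formula $\psi$, let $x_\psi$ list the variables occurring in it. Take a new predicate symbol $R_\psi$, and write $\underline\psi$ for the atom $R_\psi(x_\psi)$. Consider the first-order theory consisting of the axioms of real closed fields and the universal closures of the following formulas:

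- $\underline\psi\leftrightarrow\psi$ for atomic $\psi$;
- $\underline{\neg\psi}\leftrightarrow\neg\underline\psi$, $\ \underline{\psi\wedge\chi}\leftrightarrow\underline\psi\wedge\underline\chi$, and $\underline{\exists v\,\psi}\leftrightarrow\exists v\,\underline\psi$;
- $\underline\psi$ whenever $O\vdash\psi$.

A model of this theory in which $\neg\underline\varphi$ is satisfiable gives the required general model.

If there is none, then by compactness $\tau\to\underline\varphi$ is logically valid for some finite conjunction $\tau$ of members of the theory. It is therefore derivable. Substitute for each $R_\psi$ the formula $\hat\psi$, formed with respect to $x_\psi$ using entirely fresh variables. By (1), each $\underline\psi$ becomes provably equivalent to $\psi$. Thus $\tau$ becomes derivable from $O$, and $O\vdash\varphi$. ∎

Fix a general model. A set $X\subseteq M^n$ is *definable* if
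$$X=\{m:s[x\mapsto m]\models\psi\}$$
for some formula $\psi$, tuple $x$ of distinct variables, and state $s$. The remaining variables of $\psi$ are its *parameters*.

By Lemma 1(a), we may prescribe $x$ and move the parameters outside any finite set of variables. Hence definable relations are closed under first-order definitions with parameters from $M$. For $X\subseteq M^{n+k}$ and $a\in M^k$, write $X_a=\{m:(m,a)\in X\}$. A family of sets is definable if it consists of the sections of one definable set.

If $x$ contains all variables of $\alpha$ and $X$ is defined as above, put
$$\alpha(X)=\{m:s[x\mapsto m]\models\langle\alpha\rangle\psi\}.$$

**Lemma 4.**

*(a) This defines a monotone operator on the definable subsets of $M^n$. Renaming $x$ and $\alpha$ together does not change it.*

*(b) Assignments, tests, choices, sequences and duals satisfy their standard semantic equations.*

*(c) The set $\alpha^*(X)$ is the least definable $Z$ with $X\cup\alpha(Z)\subseteq Z$, and it satisfies this inclusion with equality.*

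*(d) Suppose $x$ is extended by $k$ further variables. For definable $X\subseteq M^{n+k}$ we have $\alpha(X)_a=\alpha(X_a)$. In particular, $\alpha$ maps definable families to definable families.*

*(e) Let $\vartheta\in O$ be a sentence built by connectives and quantifiers from atoms and formulas $\langle e\rangle Q(x,a)$. Here $(x,a)$ is a tuple of distinct variables, and $x$ contains the variables of $e$. Then $\vartheta$ is true in $M$ under every interpretation of its predicate symbols by definable relations, when $\langle e\rangle Q(x,a)$ is read as $x\in e(Q_a)$.*

*Proof.* Suppose $X\subseteq Y$ are definable. After renaming their parameters apart, we may use the same state in both definitions. Formula (2) then gives $\alpha(X)\subseteq\alpha(Y)$. Taking $X=Y$ shows independence of the chosen definition. Invariance under renaming follows from Lemma 1(a). This proves (a).

Part (b) follows from the axioms and Lemma 1(b). In (c), the inclusion is the loop axiom and leastness is (3). Equality follows because $X\cup\alpha(\alpha^*(X))$ is another definable solution of the inclusion. Part (d) holds by definition, treating the further variables as parameters.

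For (e), choose definitions $\psi$ of the given relations whose variables are pairwise disjoint and do not occur in $\vartheta$. Substitute the corresponding formulas $\hat\psi$ into $\vartheta$. The result is derivable, so it holds in a state giving the parameters their intended values. ∎

## 4. Stage comparison in general models

A general model need not have ordinal stages, and its loops are least fixed points only among definable sets. Nevertheless, their members have definable justifications.

**Lemma 5.** *Let $\alpha$ have its variables in the $n$-tuple $x$, and let $Q\subseteq M^{n+k}$ be definable. Put*
$$\Gamma_a(Z)=Q_a\cup\alpha(Z),\qquad W_a=\alpha^*(Q_a).$$
*There is a definable family of sets $B_{a,u}\subseteq M^n$, indexed by $a\in M^k$ and $u\in M^n$, such that for every $a$:*

*(i) If $u\in W_a$, then $B_{a,u}\subseteq W_a$ and $u\in\Gamma_a(B_{a,u})$.*

*(ii) Every definable set $Y$ that meets $W_a$ contains some $u\in W_a$ with $B_{a,u}\cap Y=\emptyset$.*

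*Proof.* We may assume that $Q$ is defined by a formula $\psi$ whose variables all lie in $(x,a)$. Otherwise, add the remaining variables to $a$ and take a section at the end.

For a definable binary relation $R$ on $M^n$, put
$$T_a(R)=\{(u,v):u\in\Gamma_a(\{w:\neg\,vRw\})\},\qquad B^R_{a,u}=\{v:(u,v)\notin T_a(R)\}.$$
These are definable by Lemma 4(d). The operator $T_a$ reverses inclusions, so $B^R_{a,u}$ is monotone in $R$. Unfolding the definitions gives
$$T_a^2(R)=\{(z,u):z\in\Gamma_a(B^R_{a,u})\}.\tag{4}$$

**The race.** Let $y$ be a fresh copy of $x$, and define
$$\gamma=(?\psi;(?\bot)^d)\cup\alpha,\qquad\rho=\gamma;(\gamma^y_x)^d .$$
Consider these games over the tuple $(x,y,a)$. By Lemma 4, $\gamma$ acts as $\Gamma_a$ on the first coordinate, and $\gamma^y_x$ acts as $\Gamma_a$ on the second. Hence, for definable $R\subseteq M^{2n+k}$,
$$(z,u)\in\rho(R)_a\iff z\in\Gamma_a\bigl(\{v:u\notin\Gamma_a(\{w:\neg\,vR_aw\})\}\bigr).$$
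That is, $\rho(R)_a=T_a^2(R_a)$.

Let $G$ be the complement of $(\rho^d)^*(\emptyset)$. By Lemma 4(b,c), $G=\rho(G)$, and $G$ contains every definable $R$ with $R\subseteq\rho(R)$. Define
$$B_{a,u}=B^{G_a}_{a,u}.$$
This is a definable family.

Now fix $a$, omit it from the notation, and write $\preceq$ for $G_a$. We use three facts.

**(F1)** $z\preceq u$ if and only if $z\in\Gamma(B_u)$. This is the equation ${\preceq}=T^2({\preceq})$, read through (4).

**(F2)** If $R$ is definable and $R\subseteq T^2(R)$, then $R\subseteq{\preceq}$. To see this, apply the maximality of $G$ to $R\times\{a\}$.

**(F3)** If $v\in B_u$ and $u\in\Gamma(V)$, with $V$ definable, then $v\preceq w$ for some $w\in V$. Otherwise $V\subseteq\{w:v\not\preceq w\}$. Monotonicity would give $u\in\Gamma(\{w:v\not\preceq w\})$, contrary to $v\in B_u$.

**Step 1: if $m\preceq u$, then $B_m\subseteq B_u$.** Let $R$ be the composite ${\preceq}\circ{\preceq}$. Suppose $m\preceq u$ and $v\in B_m$. By (F1) and (F3), there is $w\in B_u$ with $v\preceq w$. Then
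$$\{t:\neg\,vRt\}\subseteq\{t:w\not\preceq t\}.$$
Since $w\in B_u$, the point $u$ is not in $\Gamma$ of the right side. So it is not in $\Gamma$ of the left side, which means $v\in B^R_u$. We have shown
$$m\preceq u\ \Longrightarrow\ B_m\subseteq B^R_u.\tag{5}$$
If $z\preceq m\preceq u$, it follows that $z\in\Gamma(B_m)\subseteq\Gamma(B^R_u)$. Thus $R\subseteq T^2(R)$, and (F2) gives $R\subseteq{\preceq}$. Hence $B^R_u\subseteq B_u$, and (5) proves Step 1.

**Step 2: induction along $B$.** Let $Z\subseteq W$ be definable, and suppose that every $m\in W$ with $B_m\subseteq Z$ belongs to $Z$. We show that $B_u\subseteq Z$ for all $u\in W$, and hence $Z=W$.

Put $V=\{u:B_u\subseteq Z\}$. Let $u\in\Gamma(V)$ and $v\in B_u$. By (F3), $v\preceq w$ for some $w\in V$. By (F1),
$$v\in\Gamma(B_w)\subseteq\Gamma(W)=W.$$
By Step 1, $B_v\subseteq B_w\subseteq Z$. So $v\in Z$. This shows $\Gamma(V)\subseteq V$, and Lemma 4(c) gives $W\subseteq V$, as required.

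Taking $Z=W$ shows that $B_u\subseteq W$ for $u\in W$. If $Y$ is definable and meets $W$, then $Z=W\setminus Y$ differs from $W$ and must violate the hypothesis of this step. That is exactly (ii).

**Step 3: if $u\in W$, then $u\in\Gamma(B_u)$.** Applying (ii) to $\{u\}$ gives $u\notin B_u$, that is, $(u,u)\in T({\preceq})$. Since $\preceq$ is a fixed point of $T^2$, so is $T({\preceq})$. By (F2), $T({\preceq})\subseteq{\preceq}$. Hence $u\preceq u$, and (F1) completes the proof. ∎

## 5. Proof of Theorem A

### Coding

Let $N$ be a new unary predicate symbol, and let $\mathrm{Nat}$ be the universal sentence
$$N(0)\wedge\forall t\,(N(t)\to N(t+1))\wedge\forall t\,\bigl(N(t)\to t=0\vee(t\ge1\wedge N(t-1))\bigr).$$
Over ℝ, it holds exactly when $N=\mathbb N$. We write $(\mathbb R,\mathbb N)$ for this expansion of the ordered field.

In a general model, we interpret $N$ by the definable set $(t:=t-1)^*(\{0\})$. By Lemma 4(c), this set is a fixed point of $Z\mapsto\{0\}\cup(Z+1)$ and is contained in $[0,\infty)$. So $\mathrm{Nat}$ holds there too.

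Let $K$ be the set of reals $c=\sum_{l\ge0}d_l9^{-l-1}$ with all $d_l\in\{0,1\}$. Let $\pi$ be Cantor's pairing function. For $c\in K$ and $i\in\mathbb N$, put
$$z_i(c)=\sum_{j\ge0}d_{\pi(i,j)}2^{-j-1},\qquad (c)_i=g(z_i(c)),$$
where $g(z)=(2z-1)/(z(1-z))$ for $0<z<1$, and $g(0)=g(1)=0$. Since $g$ maps onto ℝ, every sequence of reals is $((c)_i)_{i\in\mathbb N}$ for some $c\in K$.

**Lemma 6.** *In $(\mathbb R,\mathbb N)$, the set $K$ has a $\Pi_1$ definition $\kappa(c)$. The relation "$c\in K$, $i\in\mathbb N$ and $t=(c)_i$" has a $\Sigma_2$ definition $\mathrm{At}(c,i,t)$.*

*Proof.* For each $i$, the first $m$ digits of $c$ determine $c$ and $z_i(c)$ up to computable errors that tend to zero. Consequently, the closed sets $K$ and $\{(c,i,z_i(c)):c\in K,\ i\in\mathbb N\}$ have complements that are unions of recursively enumerable families of open rational boxes.

By the Davis–Putnam–Robinson–Matiyasevich theorem, every recursively enumerable relation on ℕ is existentially definable over ℕ [13]. So both complements are $\Sigma_1$ in $(\mathbb R,\mathbb N)$. Composing with $g$, whose graph is quantifier-free definable, adds one existential quantifier. ∎

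For an $n$-tuple $u$, define
$$E(c,u):=\exists i\,\Bigl(N(i)\wedge\bigwedge_{j<n}\mathrm{At}(c,ni+j,u_j)\Bigr).$$
In $(\mathbb R,\mathbb N)$, every nonempty countable subset of $\mathbb R^n$ is $\{u:E(c,u)\}$ for some $c$. In a general model, we need only that $E$ defines a definable relation.

### Implicit definitions

Fix $\varphi$, and let $x$ be a tuple of length $n\ge1$ containing its variables. We define two kinds of sentences by recursion:

- $D(P,\psi)$, for $n$-ary $P$, says that $P$ is the set defined by $\psi$.
- $D(P,\alpha,Q)$, for $(n+k)$-ary $P,Q$, says that $P_a=\alpha(Q_a)$ for all $a$.

Each is the conjunction of the universal closures of the formulas listed below. The auxiliary symbols $S,S',R$ are fresh at every use. We treat $[\alpha]\psi$ as $\neg\langle\alpha\rangle\neg\psi$.

| Formula | Conjuncts of $D(P,\cdot)$ |
|---|---|
| atomic $\psi$ | $P(x)\leftrightarrow\psi$ |
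| $\neg\psi$ | $D(S,\psi)$; $\ P(x)\leftrightarrow\neg S(x)$ |
| $\psi\wedge\chi$ | $D(S,\psi)$; $\ D(S',\chi)$; $\ P(x)\leftrightarrow S(x)\wedge S'(x)$ |
| $\exists v\,\psi$ | $D(S,\psi)$; $\ P(x)\leftrightarrow\exists v\,S(x)$ |
| $\langle\alpha\rangle\psi$ | $D(S,\psi)$; $\ D(P,\alpha,S)$ |

| Game | Conjuncts of $D(P,\cdot,Q)$ |
|---|---|
| $v:=\theta$ | $P(x,a)\leftrightarrow Q(x[\theta/v],a)$ |
| $e$ | $P(x,a)\leftrightarrow\langle e\rangle Q(x,a)$ |
| $?\psi$ | $D(S,\psi)$; $\ P(x,a)\leftrightarrow S(x)\wedge Q(x,a)$ |
| $\alpha\cup\beta$ | $D(S,\alpha,Q)$; $\ D(S',\beta,Q)$; $\ P(x,a)\leftrightarrow S(x,a)\vee S'(x,a)$ |
| $\alpha;\beta$ | $D(S,\beta,Q)$; $\ D(P,\alpha,S)$ |
| $\alpha^d$ | $S(x,a)\leftrightarrow\neg Q(x,a)$; $\ D(S',\alpha,S)$; $\ P(x,a)\leftrightarrow\neg S'(x,a)$ |

For $\alpha^*$, extend the parameter tuple $a$ by a fresh $n$-tuple $u$, and take $R,S$ of arity $2n+k$. The conjuncts of $D(P,\alpha^*,Q)$ are $D(S,\alpha,R)$ and

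- (L1) $R(x,a,u)\to P(x,a)$;
- (L2) $\neg P(u,a)\wedge P(x,a)\to R(x,a,u)$;
- (L3) $P(u,a)\leftrightarrow Q(u,a)\vee S(u,a,u)$;
- (L4) $\exists u\,E(c,u)\to\exists u\,\bigl(E(c,u)\wedge\forall w\,(R(w,a,u)\to\neg E(c,w))\bigr)$.

**Lemma 7.**

*(a) Over $(\mathbb R,\mathbb N)$, every interpretation satisfying $D(P,\psi)$ or $D(P,\alpha,Q)$ gives $P$ its intended value.*

*(b) In a general model, let $Q$ be definable and give $P$ its intended value. Then the auxiliary symbols have definable interpretations that make $D(P,\psi)$, respectively $D(P,\alpha,Q)$, true in the sense of Lemma 4(e).*

*Proof.* Use simultaneous induction on formulas and games, for all $k$. The table entries restate the semantic equations, which hold in general models by definition and Lemma 4. Only loops need an argument. Put $\Gamma_a(Z)=Q_a\cup\alpha(Z)$ and $W_a=\alpha^*(Q_a)$.

(a) By induction, $S_{a,u}=\alpha(R_{a,u})$. So (L3) says
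$$u\in P_a\iff u\in\Gamma_a(R_{a,u}).$$
If $u\notin P_a$, then $R_{a,u}=P_a$ by (L1) and (L2), and hence $u\notin\Gamma_a(P_a)$. Thus $\Gamma_a(P_a)\subseteq P_a$, which gives $W_a\subseteq P_a$.

The relation "$w\in R_{a,u}$" between $w$ and $u$ is well-founded. Indeed, the range of an infinite descending sequence would be a countable set violating (L4). We prove $P_a\subseteq W_a$ by induction along this relation. If $u\in P_a$, then (L1) and the induction hypothesis give $R_{a,u}\subseteq W_a$. Therefore
$$u\in\Gamma_a(R_{a,u})\subseteq\Gamma_a(W_a)=W_a.$$

(b) Here $P_a=W_a$. Take the family $B$ from Lemma 5, and put
$$R_{a,u}=\begin{cases}B_{a,u}&\text{if }u\in W_a,\\ W_a&\text{otherwise,}\end{cases}\qquad S_{a,u}=\alpha(R_{a,u}).$$
Both relations are definable. The induction hypothesis supplies the remaining interpretations for $D(S,\alpha,R)$.

Conditions (L1) and (L2) follow from the definition and Lemma 5(i). Condition (L3) follows from Lemma 5(i) when $u\in W_a$, and from $\Gamma_a(W_a)=W_a$ otherwise.

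For (L4), suppose the definable set $Y=\{u:E(c,u)\}$ is nonempty. If it meets $W_a$, use Lemma 5(ii). If it does not, any $u\in Y$ works, since $R_{a,u}\subseteq W_a$. ∎

*Proof of Theorem A.* Let
$$\varphi^\circ:=\mathrm{Nat}\wedge D(P,\varphi)\to\forall x\,P(x).$$
Each node of the syntax tree of $\varphi$ contributes a bounded number of conjuncts. Arities increase by $n$ at each level of loop nesting. So $\varphi^\circ$ is computable in polynomial time. It belongs to FOD, and to FO when $\varphi$ is discrete.

Consider any general model of $\mathrm{Mon}\cup\{\varphi^\circ\}$, and interpret $P$ by the set defined by $\varphi$. By Lemma 7(b), the antecedent of $\varphi^\circ$ holds under a definable interpretation. By Lemma 4(e), so does its conclusion. Thus $\varphi$ holds in every state, and Lemma 3 gives
$$\mathrm{Mon}\cup\{\varphi^\circ\}\vdash\varphi.$$
For discrete $\varphi$, the discrete reading gives $\{\varphi^\circ\}\vdash\varphi$.

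If $\varphi$ is valid, then $\varphi^\circ$ is valid by Lemma 7(a). The converse follows from the derivation above and soundness. ∎

## 6. Proof of Theorem B

### One unary predicate and two quantifier blocks

**Proposition 8.** *Every valid FO sentence is derivable from $U$.*

*Proof.* Work in a general model $M$ of $U$, in the discrete reading. By Lemma 3, it suffices to show that every FO sentence $\vartheta$ true in $M$ is satisfiable over ℝ. We use prefix classes up to logical equivalence.

**Step 1: a transfer principle.** *Suppose a $\Sigma_3$ sentence has only unary predicate symbols and holds in $M$ under a definable interpretation. Then it is satisfiable over ℝ.*

Write the sentence as $\exists w\,\chi$, with $\chi\in\Pi_2$. Choose witnesses in $M$, and interpret new unary symbols $S_i$ by their singletons. The $\Pi_2$ sentence
$$\bigwedge_i\exists t\,S_i(t)\ \wedge\ \forall w\,\Bigl(\bigwedge_iS_i(w_i)\to\chi\Bigr)$$
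holds in $M$ and implies the original sentence.

Let $A_1,\dots,A_r$ be its predicate symbols. In any ordered field, $\iota(t)=t/(1+|t|)$ is injective, takes values in $(-1,1)$, and has a quantifier-free definable graph. Interpret a single symbol $A$ by the definable set
$$\{2j+\iota(t):1\le j\le r,\ t\in A_j\}.$$
Put the matrix in negation normal form, and replace each literal $\pm A_j(\theta)$ by
$$\exists z\,(z=2j+\iota(\theta)\wedge\pm A(z)).$$
The result is a $\Pi_2$ sentence true in $M$. If it were unsatisfiable over ℝ, its negation would belong to $U$, contradicting Lemma 4(e). From a real interpretation of $A$ satisfying it, we recover suitable $A_j$ as $\{t:2j+\iota(t)\in A\}$. This proves the principle.

It follows that every $\Pi_3$ sentence true in $(\mathbb R,\mathbb N)$ holds in $M$. Otherwise we could apply the principle to the conjunction of its negation with $\mathrm{Nat}$.

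**Step 2: coding tuples.** Introduce predicate symbols for the subformulas of $\vartheta$, with their defining equivalences. This gives a $\Pi_2$ sentence that implies $\vartheta$ and holds in $M$ under a definable interpretation. After padding, we may assume it is
$$\forall x\,\exists y\,\mu(x,y),$$
where $\mu$ is quantifier-free, $x$ and $y$ have length $k\ge1$, and all predicate symbols have arity $k$. List the predicate atoms of $\mu$ as $P_1(t_1),\dots,P_r(t_r)$, where symbols may repeat.

Let $\mathrm{Code}(c,x)$ be the $\Sigma_2$ formula $\bigwedge_{j<k}\mathrm{At}(c,j,x_j)$. Call $c$ a *code* if $\kappa(c)$ holds. The following statements are true in $(\mathbb R,\mathbb N)$:

1. Every $k$-tuple has a code.
2. Every code codes exactly one $k$-tuple.
3. The map $(c,d)\mapsto c+3d$ is injective on pairs of codes.

For the third, note that the base-9 digits of $c+3d$ lie in $\{0,1,3,4\}$ and determine the digits of $c$ and $d$. All three statements are $\Pi_3$, so they hold in $M$.

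**Step 3: a unary sentence.** Take new unary symbols $H,F$, and a unary symbol $\tilde P$ for each symbol $P$ of $\mu$. Let $\tilde\mu$ result from $\mu$ by replacing $P_i(t_i)$ with $\tilde P_i(b_i)$, for new variables $b_i$. Let $\vartheta'$ be the conjunction of $\mathrm{Nat}$ with the universal closures of
$$H(d)\to\kappa(d),\qquad\qquad \kappa(c)\to\exists d\,(H(d)\wedge F(c+3d)),$$
$$\kappa(c)\wedge\kappa(d)\wedge F(c+3d)\wedge\mathrm{Code}(c,x)\wedge\mathrm{Code}(d,y)\wedge\bigwedge_i\bigl(\kappa(b_i)\wedge\mathrm{Code}(b_i,t_i)\bigr)\to\tilde\mu .$$
This sentence is $\Pi_2$, because $\kappa$ is $\Pi_1$ and $\mathrm{Code}$ occurs only in an antecedent.

In $M$, use the following definable interpretations:

- $H$ is the set of codes.
- $\tilde P$ is the set of codes of tuples in $P$.
- $F$ is the set of all $c+3d$ such that $c,d$ are codes of tuples $x,y$ satisfying $\mu(x,y)$.

Statements 1–3 show that $\vartheta'$ holds. By Step 1, it has a model over ℝ, in which necessarily $N=\mathbb N$.

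In that model, choose a code $b(z)$ for every $z\in\mathbb R^k$, and define $P(z)$ to mean $\tilde P(b(z))$. Given $x$, put $c=b(x)$. The first two clauses supply a code $d$ with $F(c+3d)$. Let $y$ be the tuple it codes. The last clause, with $b_i=b(t_i)$, gives $\mu(x,y)$. Hence $\vartheta$ is satisfiable over ℝ. ∎

### Differential equations

An FO oracle does not mention differential equations, so we use an axiom for them. The following is a variant of the discretization axioms in [8, 2, 3].

Let $v$ list the variables of $e$. Let $f$ be its vector field, with zero components for the variables that do not evolve. With all other variables fresh, define
$$\mathrm{step}:=\ ?(|v|^2\le b);\ w:=v+hf(v);\ v:=w;\ t:=t+h,$$
$$\mathrm{Reach}_e(v,y):=\exists T{\ge}0\ \exists b\ \forall\varepsilon{>}0\ \exists h\,\Bigl(0<h<\varepsilon\wedge\langle t:=0;\mathrm{step}^*\rangle\,\bigl((t-T)^2+|v-y|^2<\varepsilon\bigr)\Bigr).$$
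Vector assignments abbreviate sequences of scalar ones. The scheme $\mathrm{Eul}$ consists of the formulas
$$\langle e\rangle p(v)\leftrightarrow\exists y\,(\mathrm{Reach}_e(v,y)\wedge p(y)).$$

**Lemma 9.** *$\mathrm{Reach}_e(v,y)$ holds exactly when the solution of $e$ from $v$ reaches $y$ at some nonnegative time. Hence $\mathrm{Eul}$ is valid.*

*Proof.* Suppose the solution reaches $y$ at time $T$. Since $f$ is locally Lipschitz, the Euler polygons converge uniformly to it on $[0,T]$ as $h\to0$. For small $h$ they lie in one fixed ball, and $\lfloor T/h\rfloor$ steps witness the formula.

Conversely, the formula supplies Euler polygons from $v$ whose step sizes tend to $0$, whose durations tend to $T$, and whose endpoints tend to $y$. The test in $\mathrm{step}$ bounds their slopes uniformly. Extend each polygon constantly beyond its endpoint. By the Arzelà–Ascoli theorem, a subsequence converges uniformly on $[0,T+1]$ to a continuous function $\xi$, and $\xi(T)=y$. Uniform continuity of $f$ on bounded sets gives
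$$\xi(s)=v+\int_0^s f(\xi(r))\,dr\qquad(0\le s\le T).$$
So $\xi$ is the required solution. ∎

*Proof of Theorem B.* If $\varphi$ is valid and discrete, then $\varphi^\circ$ is a valid FO sentence. Proposition 8 and Theorem A give $U\vdash\varphi$.

Now let $\varphi$ be any valid formula. Every modality in $\mathrm{Mon}\cup\{\varphi^\circ\}$ applies a differential equation to an atom. By $\mathrm{Eul}$ and US, each member of this set is therefore provably equivalent to a discrete formula. That formula is valid by Lemma 9 and soundness, so it is derivable from $U$. Theorem A now gives $\mathrm{Eul}\cup U\vdash\varphi$. ∎

## 7. Optimality

*Proof of Theorem C.* Call a relation on ℝ *game-definable* if a pure dGL formula defines it without parameters. Since $\langle(t:=t-1)^*\rangle\,t=0$ defines ℕ, every relation definable without parameters in $(\mathbb R,\mathbb N)$ is game-definable.

**Step 1: satisfaction in $(\mathbb R,\mathbb N)$ is game-definable.** Let $\mathrm{Sat}(k,c)$ say that $c\in K$ and that $k$ is the Gödel number of a prenex formula true in $(\mathbb R,\mathbb N)$ under the assignment $v_i\mapsto(c)_i$.

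Its restriction $\mathrm{QF}(k,c)$ to quantifier-free formulas is definable in $(\mathbb R,\mathbb N)$, by asserting the existence of a coded sequence of correct values for all subterms and subformulas. The following are also definable there:

- $\mathrm{Ex}(k)$ and $\mathrm{All}(k)$, saying that $k$ numbers a prenex formula beginning with $\exists$ or with $\forall$;
- $\mathrm{Next}(k,c,l,d)$, saying that $l$ numbers the formula obtained from number $k$ by deleting its first quantifier, and that $c,d\in K$ code assignments agreeing except possibly at the quantified variable.

Write $z:=*$ for the game $z'=1;\,z'=-1$, and put
$$\delta=\ l:=*;\ d:=*;\ ?\mathrm{Next}(k,c,l,d);\ k:=l;\ c:=d .$$
Induction on the number of quantifiers shows that $\mathrm{Sat}$ is defined by
$$\bigl\langle\bigl((?\mathrm{Ex}(k);\delta)\cup(?\mathrm{All}(k);\delta^d)\bigr)^*\bigr\rangle\,\mathrm{QF}(k,c)\ \wedge\ \kappa(c).$$

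**Step 2: the set of Gödel numbers of $O$ is game-definable.** By coding the Euler nodes as a sequence, we can define $\mathrm{Reach}_e$ in $(\mathbb R,\mathbb N)$, effectively in $e$. So pure FOD formulas translate effectively into equivalent formulas of $(\mathbb R,\mathbb N)$. Pure dL formulas translate effectively into equivalent pure FOD formulas [7]. Validity for both logics is therefore definable from $\mathrm{Sat}$.

Now consider a $\Pi_2$ sentence $\forall x\,\exists y\,\mu$. Let $\chi_m(x)$ say that there are $y_1,\dots,y_m$ such that $\bigvee_i\mu(x,y_i)$ holds under every interpretation of the predicate symbols. This is a pure FO formula, computable from $\mu$ and $m$. To write it, enumerate the truth assignments to the finitely many predicate atoms. Require the disjunction under each assignment that agrees on atoms with the same symbol and equal arguments.

Fix a real tuple $x$, and regard the atoms $p(r)$, for real tuples $r$, as propositional variables. By propositional compactness, $\exists y\,\mu(x,y)$ holds under all interpretations iff $\chi_m(x)$ holds for some $m$. Taking $\chi_m$ in prenex form, the sentence is therefore valid iff
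$$\forall c\in K\ \exists m\in\mathbb N\ \ \mathrm{Sat}(\ulcorner\chi_m\urcorner,c).$$
This condition is game-definable uniformly in $\mu$.

**Step 3: diagonalization.** For a calculus as in the theorem, the set of formulas derivable from $O$ is arithmetical in $O$. By Step 2, a pure formula $\mathrm{Pr}(l)$ defines the set of their Gödel numbers.

Let $\mathrm{diag}$ be the computable map that sends $\ulcorner\psi\urcorner$ to the number of $\exists k\,(k=\ulcorner\psi\urcorner\wedge\psi)$. Put
$$\psi_0:=\exists l\,(\mathrm{diag}(k)=l\wedge\neg\mathrm{Pr}(l)),\qquad \lambda:=\exists k\,(k=\ulcorner\psi_0\urcorner\wedge\psi_0).$$
The pure formula $\lambda$ is valid exactly when it is not derivable from $O$. By soundness, it is valid and not derivable. ∎

*Proof of Corollary D.* A symbol $p$ of positive arity simulates a unary symbol by $p(t,\dots,t)$, and US recovers the unary sentences. So the condition is sufficient by Theorem B.

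If $\mathcal C$ does not contain $\Sigma_2$, then $\mathcal C\subseteq\Pi_2$. If $\sigma$ has only nullary symbols, its valid sentences follow from valid pure sentences by case distinction. In either case, Theorem C gives incompleteness. ∎
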